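\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\End}{End}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\A{{\mathcal A}}
\def\X{{\mathcal X}}
\numberwithin{equation}{section}

\begin{document}
\title[Galois coverings and very general abelian varieties]{Galois coverings of the line and very general abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a very general abelian variety of dimension $g$ is an isogeny factor of the Jacobian of a Galois covering of $\P^1$. We bound $g$ in terms of the length of chains of stabilizers in a representation of the Galois group, with no assumption on the branch points. For large $g$ this excludes all subgroups of $GL_r(\F_p)$, uniformly in $p$, and forces solvable coverings to have superpolynomial degree. The same method gives a factorial lower bound for the Prym-Tyurin exponent, provided the limits of the curve have few components.
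\end{abstract}

\subjclass[2020]{Primary: 14K05; Secondary: 14H40, 14H30}
\maketitle

\section{Introduction}

Let $X \ra \P^1$ be a Galois covering of smooth complex projective curves with group $G$. Up to isogeny, the Jacobian $JX$ is a product of powers of abelian varieties $B_W$, one for each irreducible rational representation $W$ of $G$ (see \cite{lre}). Kanev \cite{kan}, for Weyl groups, and Lange and Rojas \cite{lr}, for other groups, used this to construct Prym-Tyurin varieties. The question raised in \cite{lr}, whether the Weyl group of $E_6$ yields the general principally polarized abelian sixfold, was answered affirmatively in \cite{adfio}.

In this paper we ask which groups can yield a very general abelian variety $A$ of arbitrary dimension $g$. We take this in the widest sense: $A$ need only be an isogeny factor of $B_W$, and the branch points may be arbitrary in number and position. Every abelian variety arises in this way from some group, since it is a quotient of a Jacobian. A count of branch points excludes no group. Pirola \cite{pir} excluded the group of order $2$ for $g \geq 3$. The gonality bounds of Voisin \cite{voi} and Martin \cite{mar} exclude the Galois closures of coverings of small degree, the latter up to degree about $2g/3$.

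Let $W$ be a non-trivial irreducible rational representation of $G$. A {\it stabilizer chain} of length $n$ consists of subgroups and subspaces
$$
G = G_0 \supset G_1 \supset \dots \supset G_n, \qquad W = W_0 \supset W_1 \supset \dots \supset W_n
$$
such that $W_i$ is a non-trivial irreducible representation of $G_i$, and $G_{i+1}$ fixes a non-zero vector of $W_i$. We write $\dep(G,W)$ for the maximal length of such a chain. Our main result is the following.

\begin{theorem} \label{main}
If a very general principally polarized abelian variety of dimension $g$ is an isogeny factor of $B_W$ for some Galois covering of $\P^1$ with group $G$, then
$$
g \leq \tfrac12 (n+1)(n+8), \qquad \text{where } n = \dep(G,W).
$$
\end{theorem}

As the statement is invariant under isogeny, it holds for any type of polarization. The depth stays bounded in many infinite families of groups. Thus we obtain the following consequences (see Section \ref{S:ex}). Let $C$ be a curve with a non-constant map to a very general abelian variety of dimension $g$, and let $C \ra \P^1$ be any covering, of degree $d$ and with monodromy group $G$.
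\begin{itemize}
\item If $G$ is a quotient of a subgroup of $GL_r(\F_p)$, then $g$ is bounded in terms of $r$ alone. For instance, if $g \geq 86$, then $G$ is none of the groups $PSL_2(\F_p)$.
\item If $C \ra \P^1$ is a composition of any number of Galois coverings, then $\log_2 d \geq \sqrt{2g}-5$.
\item If $G$ is solvable, then $\log_2 d \geq \frac{4}{13}(\sqrt{2g}-5)$.
\end{itemize}

A second question is how large the exponent $e$ must be for $A$ to be a Prym-Tyurin variety. The value $2^{g-1}(g-1)!$ is always possible (see \cite[Section 12.2]{bl}). Engel and Schreieder \cite{es}, building on \cite{egfs}, showed that $e$ is divisible by every prime $p \leq g/2$. Let $b$ be the largest number of components of a stable limit of the curve which map non-trivially to the abelian part of the limit of $A$. We prove (see Theorem \ref{exponent}) that
$$
e \geq (g-2b)! \qquad \text{if } g \geq 2b,
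$$
and that $e$ grows like a power of $g!$ whenever $b$ grows at most polynomially. This falls short of deciding whether the least exponent grows factorially: we cannot remove the hypothesis on $b$, and we do not know whether it is ever satisfied for large $g$. Theorem \ref{main} needs no such hypothesis.

For the proofs we let $A$ degenerate totally, one dimension at a time, and study the dual graph of the limit curve. Degenerations in several parameters are used in \cite{egfs}, and treating the entries of a tropical period matrix as independent variables is an idea of Kontsevich (see \cite{zha}). Lemma \ref{moment} rests on the conservation of moments, known in tropical geometry as the Menelaus condition (see \cite{mik}). Our main step is to use this identity to descend through a sequence of nested subgraphs.

The paper is organized as follows. In Section \ref{S:graph} we construct the graph, and in Section \ref{S:web} we study its subgraphs. Section \ref{S:depth} contains the proof of Theorem \ref{main} and Section \ref{S:exp} the bounds for the exponent. In Section \ref{S:ex} we estimate the depth for several classes of groups.

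\section{The period graph} \label{S:graph}

A {\it scale of rank} $g$ is a finite dimensional totally ordered $\Q$-vector space
$$
L = L_1 \oplus \dots \oplus L_g,
$$
in which the sign of an element is that of its first non-zero component, together with linearly independent elements $q_{1j}, \dots, q_{jj} \in L_j$ for each $j$, where $q_{jj} > 0$. The index of the first non-zero component is called the {\it level}. The level of a sum of positive elements is the minimum of their levels.

Put $q_{ji} = q_{ij}$ and $Q = (q_{ij})$. Let $Q_j$ be the upper left $j \times j$ block of $Q$. We regard $L_{\leq j} = L_1 \oplus \dots \oplus L_j$ as a quotient of $L$.

All graphs are finite. A {\it length} assigns to each edge $a$ a positive element $\ell_a \in L$. The level of $a$ is the level of $\ell_a$. A {\it slope} assigns to each oriented edge $a$ a vector $u_a$, which changes sign with the orientation. For a vertex $v$ we put
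$$
F_v = \sum_{a \text{ starting at } v} u_a .
$$
Let $W$ be a $\Q$-vector space. A {\it period graph} of rank $g$ with values in $W$ is a connected graph $\Gamma$ with a length and a slope $u_a = (u_a^1, \dots, u_a^g) \in W^g$, not identically zero, such that
\begin{enumerate}
\item[(a)] $F_v = 0$ for every vertex $v$;
\item[(b)] for every cycle $\sum \gamma_a a$ there is a $\lambda \in W^g$ with $\sum \gamma_a \ell_a u_a = Q\lambda$.
\end{enumerate}
Let $0 \leq j < g$. A $j$-{\it cluster} is a connected component of the graph obtained by deleting the edges of level $\leq j$. It is {\it essential} if it has an edge with $u_a^i \neq 0$ for some $i > j$.

\begin{lem} \label{basic}
Let $\Gamma$ be a period graph.\\
{\em (1)} If $W = \Q$, then $\sum_a \ell_a\, u_a {}^t u_a = e(\Gamma)\, Q$ for a rational number $e(\Gamma) > 0$.\\
{\em (2)} If $a$ has level $j$, then $u_a^i = 0$ for $i > j$. For every $j$ there is an edge of level $j$ with $u_a^j \neq 0$.\\
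{\em (3)} An essential $j$-cluster $\Gamma'$, with the slope $(u^{j+1}, \dots, u^g)$, is a period graph for the scale $L_{j+1} \oplus \dots \oplus L_g$ of rank $g-j$. If $W = \Q$, then $e(\Gamma') \leq e(\Gamma)$.
\end{lem}

\begin{proof}
(1) By (a), each coordinate of $u$ is a rational cycle. So (b) gives $\sum \ell_a\, u_a {}^t u_a = QM$ with a rational matrix $M$. The matrix $QM$ is symmetric, and two distinct rows $i$ and $j$ of $Q$ have only the entry $q_{ij}$ in common. Hence $M$ is a scalar $e(\Gamma)$. In particular
\begin{equation} \label{diag}
\sum_a (u_a^i)^2 \ell_a = e(\Gamma)\, q_{ii}
\end{equation}
for all $i$, which shows $e(\Gamma) > 0$.

(2) Apply linear forms on $W$ and compare the levels in \eqref{diag}.

(3) Condition (a) for $\Gamma'$ follows from (2). For a cycle in $\Gamma'$, the vector $Q\lambda$ has no component in $L_{\leq j}$. The coefficient of $q_{ii}$ in its $i$-th entry is $\lambda^i$, so $\lambda^i = 0$ for $i \leq j$. This gives (b). The inequality follows from \eqref{diag} with $i=g$.
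\end{proof}

Now let $G$ be a finite group and $\Lambda$ a $G$-stable lattice in a rational representation $W$. By a {\it dominant family} we mean the following data:
\begin{itemize}
\item a smooth irreducible projective variety $\overline S$ and an open subset $S$, whose complement is a divisor with simple normal crossings;
\item a stable curve $\X \ra \overline S$ with a fibrewise action of $G$, smooth over $S$;
\item a principally polarized abelian scheme $\A \ra S$ of dimension $g$, such that $S$ dominates the moduli space $\A_g$;
\item a surjective $G$-equivariant homomorphism $f: J\X \ra \A \otimes \Lambda$ over $S$.
\end{itemize}

\begin{prop} \label{exist}
For any dominant family there is a point $p \in \overline S$ such that the dual graph of $\X_p$, after the contraction of a $G$-stable set of edges, is a period graph of rank $g$ with values in $W$. Its length is invariant and its slope is equivariant under $G$.
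\end{prop}

\begin{proof}
Let first $p$ be any point of $\overline S \setminus S$, and let $t_\nu$ be local equations of the boundary components through $p$. A node $a$ of $\X_p$ has a local equation $xy = \prod t_\nu^{m_{a\nu}}$. Let $X$ and $A$ be the fibres at a nearby point of $S$. An orientation of the edge $a$ determines a vanishing cycle $\delta_a \in H_1(X,\Z)$. These cycles satisfy $\sigma\delta_a = \delta_{\sigma a}$ for $\sigma \in G$, and their sum at any vertex is zero. By the Picard-Lefschetz formula, the logarithm of the monodromy around $t_\nu = 0$ is
\begin{equation} \label{PL}
N_\nu(\gamma) = \sum_a m_{a\nu} \gamma_a \delta_a ,
\end{equation}
where $\sum \gamma_a a$ is the image of $\gamma \in H_1(X,\Z)$ in the homology of the dual graph.

The map $f: H_1(X,\Q) \ra H_1(A,\Q) \otimes W$ is surjective and commutes with monodromy. Hence it maps the span of the $\delta_a$ onto $V \otimes W$, where $V \subset H_1(A,\Q)$ is the image of any positive combination of the monodromy logarithms of $\A$. Suppose that $\dim V = g$. Choose a basis of $V \cap H_1(A,\Z)$ and the dual basis of $H_1(A,\Q)/V$. The logarithms are then given by positive semidefinite integral symmetric matrices $B_\nu$. Put $u_a = f(\delta_a) \in W^g$. These slopes satisfy (a), and \eqref{PL} gives
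\begin{equation} \label{per}
\sum_a m_{a\nu} \gamma_a u_a = B_\nu \lambda,
\end{equation}
where $\lambda \in W^g$ is the class of $f(\gamma)$ modulo $V \otimes W$. Let $\Sigma_p$ be the cone spanned by the $B_\nu$. Up to the action of $GL_g(\Z)$, which changes the basis, it depends only on the boundary stratum containing $p$.

We claim that the $GL_g(\Z)$-translates of these finitely many cones contain every positive definite integral matrix $B$. There is a dense Zariski open set $U \subset \A_g$, over which the automorphism groups are $\pm 1$, and a locally closed subvariety of $S$ which is finite and surjective over $U$. For general $Z$, the period matrix $Z + B \log t/2\pi i$ maps a small punctured disc to $U$, and this map extends to the Satake compactification. After a ramified base change it lifts to $S$ and extends to a map of the disc to $\overline S$. Let $p$ be the image of the centre. Comparing monodromies, we see that $B$ lies in a translate of $\Sigma_p$.

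Let $\Sigma$ be the rational polyhedral cone of symmetric matrices with $b_{ii} \geq \sum_{j \neq i} |b_{ij}|$ for all $i$. By reduction theory \cite[Chapter II, Section 4]{amrt}, if two cones are spanned by finitely many rational positive semidefinite matrices, then only finitely many translates of the one meet the other in a positive definite matrix. Hence finitely many translates of the cones $\Sigma_p$ cover $\Sigma$.

Choose real numbers $0 < c_{ij} < 1/g$ for $i<j$, and $c_{jj} = 1$, such that $c_{1j}, \dots, c_{jj}$ are linearly independent over $\Q$ for each $j$. Let $Q(\epsilon)$ be the symmetric matrix with entries $c_{ij}\epsilon^j$ for $i \leq j$. It lies in $\Sigma$ for $0 < \epsilon < 1$. Let $L$ be the space of rational linear forms in the entries $q_{ij}$ of a symmetric matrix, and $L_j$ the span of $q_{1j}, \dots, q_{jj}$. A non-zero form has a constant non-zero sign at $Q(\epsilon)$ for small $\epsilon$. This makes $L$ a scale.

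For a suitable point $p$ and a suitable basis, $\Sigma_p$ contains $Q(\epsilon)$ for a sequence $\epsilon \ra 0$. By Carath\'eodory's theorem, a subsequence lies in the cone spanned by a linearly independent set of the $B_\nu$. Since no rational hyperplane contains this subsequence, the set is a basis of the space of symmetric matrices. Hence
\begin{equation} \label{tau}
Q = \sum_\nu \tau_\nu B_\nu \qquad \text{with } \tau_\nu \in L, \ \tau_\nu \geq 0 .
\end{equation}
Put $\ell_a = \sum_\nu m_{a\nu}\tau_\nu$ and contract the edges with $\ell_a = 0$. Condition (a) is preserved, and (b) follows from \eqref{per}. The remaining slopes are not all zero, since $\lambda \neq 0$ for some $\gamma$.
\end{proof}

\section{Webs} \label{S:web}

A {\it web of order} $j$ with values in $W$ is a connected graph $\Omega$ with lengths $\ell_a \in L_{\leq j}$, slopes $u_a \in W^j$, and a {\it position} $x(v) \in (L_{\leq j} \otimes W)^j$ for each vertex. We require that $u_a^i = 0$ if $i$ exceeds the level of $a$, and that
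\begin{equation} \label{pos}
x(v') - x(v) = \ell_a u_a
\end{equation}
for every edge $a$ from $v$ to $v'$. The vertices with $F_v \neq 0$ are the {\it ends} of $\Omega$. The web is {\it active} if $u_a^j \neq 0$ for some edge, and {\it anchored} if $x(v) \in Q_j W^j$ for every end $v$. Applying a linear map $W \ra W'$ to an anchored web gives an anchored web.

Webs arise from a period graph $\Gamma$ as follows. Let $1 \leq j < g$, and consider a connected component of the subgraph formed by the edges with $u_a^i = 0$ for all $i > j$. For a cycle in this component the last entry of $Q\lambda$ vanishes, so $\lambda = 0$. Hence \eqref{pos} has a solution on it. Contract the edges of level $>j$ and project the lengths and positions to $L_{\leq j}$. The result is a web of order $j$, whose positions are unique up to a constant. We call it a $j$-{\it web of} $\Gamma$. Each of its vertices lies in a $j$-cluster, and by (a) each of its ends lies in an essential $j$-cluster. By Lemma \ref{basic}(2), some $j$-web of $\Gamma$ is active.

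A {\it layer} of a web of order $j$ is the vertex set of a component of the graph obtained by deleting the edges of level $<j$. The positions in a layer agree modulo $L_j$. Suppose that $W = \Q$. The deleted edges have $u_a^j = 0$, so every layer $T$ satisfies
\begin{equation} \label{energy}
\sum_{v \in T} F_v^j = 0, \qquad \sum_{a \subset T} (u_a^j)^2 \ell_a = - \sum_{v \in T} F_v^j\, x^j(v).
\end{equation}
We consider the following condition:
\begin{itemize}
\item[($*$)] the positions of any two ends in the same layer differ by a multiple of the last column of $Q_j$.
\end{itemize}
Anchored webs satisfy ($*$), since $Q_j\lambda \equiv 0$ modulo $L_j$ implies $\lambda^i = 0$ for $i<j$.

Extend $q_{1j}, \dots, q_{jj}$ to a basis of $L_j$. Let $y(v) \in \Q^{j-1}$ be the row vector of the coefficients of $q_{1j}, \dots, q_{j-1,j}$ in $x^j(v)$. For a union $R$ of layers, let $\partial R$ be the set of oriented edges leaving $R$. Such an edge has $u_a^j = 0$, so $y$ has the same value $y(a)$ at its two endpoints. A hat denotes the omission of the last entry of a column vector.

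\begin{lem} \label{moment}
Let $\Omega$ be a web of order $j$ with values in $\Q$ satisfying $(*)$, and $R$ a union of layers. Then $\sum_{a \subset R} (u_a^j)^2 \ell_a = \varphi_R\, q_{jj}$ with a rational number $\varphi_R \geq 0$. For every row vector $y_0$ we have
$$
\varphi_R \cdot 1_{j-1} = \sum_{a \in \partial R} \widehat u_a \, (y(a) - y_0) - \sum_{v \in R} \widehat F_v \, (y(v) - y_0).
$$
\end{lem}

\begin{proof}
Since $\sum_{v \in R} F_v = \sum_{a \in \partial R} u_a$, we may assume $y_0 = 0$. Let $Y(v)$ be the square matrix of size $j-1$ whose entry $(i,k)$ is the coefficient of $q_{kj}$ in $x^i(v)$. By \eqref{pos}, the matrix $\widehat u_a\, y(v) - u_a^j\, Y(v)$ has the same value at both endpoints of $a$. Sum it over all oriented edges starting in $R$. The inner edges cancel, and we get
\begin{equation} \label{cons}
\sum_{v \in R} \big( \widehat F_v\, y(v) - F_v^j\, Y(v) \big) = \sum_{a \in \partial R} \widehat u_a\, y(a).
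\end{equation}
A layer without ends contributes zero to \eqref{energy} and to the left side of \eqref{cons}. Let $T \subset R$ be a layer with an end $v_0$. By ($*$), for each end $v \in T$ there is a $z_v \in \Q$ with
$$
x^j(v) = x^j(v_0) + z_v q_{jj}, \qquad Y(v) = Y(v_0) + z_v 1_{j-1}.
$$
Put
\begin{equation} \label{phi}
\varphi_T = - \sum_{v} F_v^j z_v .
\end{equation}
Then \eqref{energy} gives $\sum_{a \subset T} (u_a^j)^2 \ell_a = \varphi_T q_{jj}$ and $\sum_{v \in T} F_v^j\, Y(v) = -\varphi_T 1_{j-1}$. Summing over the layers and using \eqref{cons} gives the assertion.
\end{proof}

Suppose now that a finite group $G$ acts on $W$. We call a period graph a $G$-{\it graph}, and a web a $G$-{\it web}, if $G$ acts on it without reversing an edge, compatibly with all the data, and if the quotient graph is a tree. The last property is preserved by the contraction of a $G$-stable set of edges. It also passes to any component of a $G$-stable subgraph, with the action of its stabilizer, because the quotient of such a component embeds into the given tree.

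\begin{lem} \label{tree}
If $j \geq 3$ and $G$ acts trivially on $W$, then there is no active anchored $G$-web of order $j$ with values in $W$.
\end{lem}

\begin{proof}
Suppose there is one. We may assume $W = \Q$. Give the image in the quotient tree of an orbit of $k$ edges the slope $ku_a$ and the length $\ell_a/k$. This makes the tree an anchored web. Deleting the edges of slope zero and passing to a component, we obtain an anchored tree with at least one edge and with all slopes non-zero. Its leaves are ends. Choose one of them as a root.

For $\lambda \neq 0$ the $j$ entries of $Q_j\lambda$ are linearly independent. In other words, a non-zero element of $Q_j\Q^j$ is a tensor of rank $j \geq 3$ in $L_{\leq j} \otimes \Q^j$.

Let $a$ be an edge from $v$ to $v'$, pointing away from the root. We claim that $x(v) + tu_a \in Q_j\Q^j$ for some positive $t \in L_{\leq j}$. If $v'$ is an end, take $t = \ell_a$. Otherwise $u_a = \sum u_{a_i}$, where the $a_i$ are the other edges starting at $v'$. By induction from the leaves, $x(v') + t_iu_{a_i} \in Q_j\Q^j$ with $t_i > 0$. The difference of two of these points has rank at most $2$, so it is zero. Thus all $t_iu_{a_i}$ are equal, and the $u_{a_i}$ are positive multiples of each other. It follows that $u_{a_1} = cu_a$ with $c > 0$, and we take $t = \ell_a + ct_1$.

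For the edge at the root, the claim shows that $Q_j\Q^j$ contains the tensor $tu_a$ of rank $1$. This is a contradiction.
\end{proof}

\begin{prop} \label{step}
Let $\Omega$ be an active anchored $G$-web of order $j \geq 3$ with values in $W$. Then there are a subgroup $G' \subset G$ fixing a non-zero vector of $W$, and an active anchored $G'$-web of order $j-1$ with values in $W$.
\end{prop}

\begin{proof}
Choose an edge $a_0$ and a linear form $w$ on $W$ with $w(u_{a_0}^j) \neq 0$. Let $h(v)$ be the component of $x^{j-1}(v)$ in $L_{j-1} \otimes W$. It is constant on layers. Let $R$ be the set of vertices at which $h$ has the same value as on $a_0$.

At an end with $x(v) = Q_j\lambda$ we have $h(v) = \sum_{i<j} q_{i,j-1}\lambda^i$. So $\lambda^1, \dots, \lambda^{j-1}$ are the same for all ends in $R$. Apply $w$ to the web. Then $y$ has the same value $y_0$ at all ends in $R$, and Lemma \ref{moment} gives
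$$
\varphi_R \cdot 1_{j-1} = \sum_{a \in \partial R} w(\widehat u_a)\, (y(a) - y_0), \qquad \varphi_R > 0 .
$$
If all $y(a)$ were zero, the right side would have rank at most $1 < j-1$. Hence there is an edge $a \in \partial R$ on which $x^j \neq 0$. As $h$ changes along $a$, this edge has level $j-1$ and $u_a^{j-1} \neq 0$.

Consider the subgraph formed by the edges with $u^j = 0$ in $W$. Let $\Omega'$ be its component containing $a$, and $G'$ the stabilizer of $\Omega'$. On $\Omega'$ the coordinate $x^j$ is a non-zero constant in $L_{\leq j} \otimes W$, which is fixed by $G'$. So $G'$ fixes a non-zero vector of $W$.

Contract the edges of level $j$ in $\Omega'$, omit the last coordinate, and project to $L_{\leq j-1}$. This gives an active $G'$-web of order $j-1$. It remains to see that it is anchored. Let $v$ be a vertex at which the slopes of the edges of $\Omega'$ do not add up to zero. Then $v$ is an end of $\Omega$ or lies on an edge with $u^j \neq 0$. In both cases the layer of $v$ contains an end of $\Omega$; in the second case this follows from \eqref{energy}, after applying a suitable linear form. Hence $x(v)$ projects into $Q_{j-1}W^{j-1}$.
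\end{proof}

\section{The depth of $W$ and the dimension of $A$} \label{S:depth}

\begin{prop} \label{rank}
Let $\Gamma$ be a $G$-graph of rank $g$ with values in an irreducible representation $W$. Then $W$ is non-trivial, and $g \leq \frac12(n+1)(n+8)$ for $n = \dep(G,W)$.
\end{prop}

\begin{proof}
If $W$ were trivial, the coordinates of $u$ would be invariant cycles. These vanish, since $\Gamma/G$ is a tree. For the inequality we use induction on $g$.

By (b), equation \eqref{pos} has a solution $\overline x$ on $\Gamma$ with values in $(L^g/Q\Q^g) \otimes W$. Averaging over $G$, we may assume that $\overline x$ is equivariant. Let $\overline x_j$ be its projection to
$$
\big( (L_{\leq j})^j / Q_j\Q^j \big) \otimes W .
$$
It is constant on $j$-clusters. Let $s$ be the largest integer with $0 \leq s \leq g-1$ such that $\overline x_s$ vanishes on all essential $s$-clusters. For $s=0$ the condition is empty.

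We claim that $s \leq n+3$. We may assume $s \geq 4$. Take an active $s$-web of $\Gamma$, with stabilizer $K_s$, and choose its positions so that they lift $\overline x_s$. After averaging they are $K_s$-equivariant. Since the ends lie in essential $s$-clusters, this $K_s$-web is anchored. Project it onto an irreducible $K_s$-summand $W_s$ of $W$ in which it remains active.

Now apply Proposition \ref{step} repeatedly, each time projecting onto an irreducible summand in which the new web is active. For $j = s-1, \dots, 3$ we obtain an active anchored $K_j$-web of order $j$ with values in an irreducible representation $W_j \subset W_{j+1}$, where $K_j \subset K_{j+1}$ fixes a non-zero vector of $W_{j+1}$. By Lemma \ref{tree} all $W_j$ are non-trivial. So
$$
(G,W),\ (K_{s-1},W_{s-1}),\ \dots,\ (K_3,W_3)
$$
is a stabilizer chain of length $s-3$. This proves the claim.

If $s = g-1$, then $g \leq n+4$ and we are done. Otherwise there is an essential $(s+1)$-cluster $\Gamma'$ on which $\overline x_{s+1} \neq 0$. Its stabilizer $G'$ therefore fixes a non-zero vector of $W$. By Lemma \ref{basic}(3), the projection onto a suitable irreducible $G'$-summand $W'$ of $W$ makes $\Gamma'$ a $G'$-graph of rank $g-s-1$. Then $W'$ is non-trivial and $\dep(G',W') \leq n-1$. By induction,
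$$
g \leq (s+1) + \tfrac12\, n(n+7) \leq \tfrac12 (n+1)(n+8). \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $g \geq 2$. Let $\Lambda \subset W$ be a $G$-stable lattice. If $A$ is an isogeny factor of $B_W$, there is a non-zero equivariant homomorphism $f: JX \ra A \otimes \Lambda$. Since $\End(A) = \Z$ and $W$ is irreducible, $f$ is surjective.

The data $(G, \Lambda, X, A, f)$ form countably many algebraic families. As $A$ is very general, it belongs to a family whose base dominates $\A_g$. By stable reduction and resolution of singularities, a generically finite base change yields a dominant family in the sense of Section \ref{S:graph}. The action of $G$ extends to the stable fibres, because the base is normal and the automorphism scheme of a stable curve is finite.

Let $\Gamma$ be the period graph of Proposition \ref{exist}. We bisect its edges, so that none is reversed by $G$. The space $H_1(\Gamma,\Q)$ is an equivariant quotient of $H_1(X,\Q)$, which has no invariants since $X/G = \P^1$. Hence $\Gamma/G$ is a tree, and Proposition \ref{rank} applies.
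\end{proof}

\section{The exponent} \label{S:exp}

Suppose that a very general principally polarized abelian variety $A$ of dimension $g \geq 2$ is a Prym-Tyurin variety of exponent $e$ for a curve $C$. This means that there is an embedding $A \ra JC$, under which the canonical polarization restricts to $e$ times that of $A$. If $f: JC \ra A$ is the dual map, then $f \circ f^\vee = e$.

As in the last section, these data spread out to a dominant family, with $G$ trivial and $\Lambda = \Z$. Let $b$ be the maximum over all $p \in \overline S$ of the number of components of $\X_p$ whose Jacobians map non-trivially to the abelian part of the semiabelian limit of $\A$ at $p$.

Call a period graph with values in $\Q$ {\it integral} if all $u_a$ lie in $\Z^g$, and if $\lambda \in \Z^g$ in (b) for every integral cycle. Essential clusters of an integral graph are integral.

\begin{prop} \label{count}
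Let $\Gamma$ be an integral period graph of rank $g$, and $\beta$ the number of its essential $k$-clusters. If $2\beta - 1 \leq k < g$, then $e(\Gamma) \geq (k-2\beta+1)!$.
\end{prop}

\begin{proof}
Let $1 \leq j \leq k$. By Lemma \ref{basic}, every essential $(j-1)$-cluster has an edge with $u^g \neq 0$, and so contains an essential $j$-cluster. Call $j$ {\it quiet} if each of them contains exactly one. At most $\beta-1$ values of $j$ are not quiet.

Let $j$ be quiet and $\Omega$ a $j$-web of $\Gamma$. If two vertices of $\Omega$ lie in the same $j$-cluster, then by (b) their positions differ by $Q_j\lambda$ with $\lambda \in \Z^j$. Two ends in the same layer lie in the same $(j-1)$-cluster, and hence in the same $j$-cluster. So $\Omega$ satisfies ($*$), and the numbers $\varphi_T$ of \eqref{phi} are integers. By \eqref{diag}, their sum over all layers of all $j$-webs is $e(\Gamma)$. Thus $e(\Gamma)$ is at least the number of active $j$-webs.

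Suppose that $\Omega$ is active and let $1 \leq i<j$. We claim that the corresponding subgraph of $\Gamma$ contains at least $i-\beta+1$ active $i$-webs. Let $R$ be a level set of the $L_i$-component of $x^i$ containing an edge with $u^j \neq 0$. Then $\varphi_R > 0$. Every $a \in \partial R$ has level $i$ and $u_a^i \neq 0$, so it lies in an active $i$-web. The value $y(a)$ depends only on this web.

If two ends in $R$ lie in the same $j$-cluster, their positions differ by $Q_j\lambda$ with $\lambda^1 = \dots = \lambda^i = 0$. So the vector formed by the first $i$ entries of $y$ takes at most $\beta$ values at the ends in $R$. Take for $y_0$ the value of $y$ at one of these ends, and consider the upper left $i \times i$ block in Lemma \ref{moment}. The left side has rank $i$, and the sum over the vertices has rank at most $\beta-1$. So $y$ takes at least $i-\beta+1$ values on $\partial R$. This proves the claim.

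Now choose quiet levels $j_1 < \dots < j_t$, where $t = k-\beta+1 \geq \beta$. Start with an active $j_t$-web and apply the claim repeatedly. We find at least
$$
\prod_{r=\beta}^{t-1} (j_r - \beta+1) \geq (t-\beta)!
$$
active $j_\beta$-webs, which gives the assertion.
\end{proof}

\begin{theorem} \label{exponent}
{\em (1)} If $g \geq 2b$, then $e \geq (g-2b)!$.\\
{\em (2)} If $e < s!$, then $b \geq (s/2)^{\lfloor (g-1)/2s \rfloor}$.
\end{theorem}

\begin{proof}
We use the graph $\Gamma$ and the notation of Proposition \ref{exist}. It is integral. From \eqref{PL} and $f \circ f^\vee = e$ we get $\sum_a m_{a\nu}\, u_a {}^t u_a = eB_\nu$, so $e(\Gamma) = e$.

Let $k<g$, and let $I$ be the set of indices $\nu$ for which $\tau_\nu$ is non-zero of level $\leq k$. Choose a point $p'$ near $p$ at which exactly the $t_\nu$ with $\nu \in I$ vanish. The nodes of $\X_{p'}$ are the edges of level $\leq k$, so its components correspond to the $k$-clusters. By \eqref{tau}, the matrices $B_\nu$ with $\nu \in I$ have zero diagonal entries, and hence zero rows, beyond the $k$-th. So the toric part of the limit of $\A$ at $p'$ has its homology in the span of the first $k$ basis vectors of $V$. The component corresponding to an essential $k$-cluster carries a cycle $\delta_a$ whose image $u_a$ is outside this span. Its Jacobian therefore maps non-trivially to the abelian part. Hence there are at most $b$ essential $k$-clusters.

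Now (1) is Proposition \ref{count} with $k = g-1$. For (2), let $\Gamma'$ be an essential $i$-cluster with $i+2s < g$. Since $e(\Gamma') \leq e < s!$, Proposition \ref{count} shows that $\Gamma'$ contains more than $s/2$ essential $(i+2s)$-clusters. Iterating this gives the assertion.
\end{proof}

\begin{cor}
Let $c$ be a positive integer, and let $g$ be large in terms of $c$. If $b \leq g^c$, then $e \geq \lfloor (g-1)/(2c+2) \rfloor !$.
\end{cor}

\begin{proof}
For $s = \lfloor (g-1)/(2c+2) \rfloor$ and large $g$ we have $(s/2)^{c+1} > g^c$.
\end{proof}

\section{Examples} \label{S:ex}

In this section $C$ is a smooth projective curve with a non-constant map to a very general abelian variety $A$ of dimension $g$. Let $C \ra \P^1$ be a covering of degree $d$, with Galois closure $X$ and group $G$, and write $C = X/H$. Then $A$ is an isogeny factor of $B_W$ for some non-trivial irreducible summand $W$ of $\Q[G/H]$. Put $n = \dep(G,W)$. Theorem \ref{main} implies
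\begin{equation} \label{sqrt}
n \geq \sqrt{2g} - 5 .
\end{equation}
Note that the depth depends only on the image of $G$ in $GL(W)$. Moreover, a normal subgroup which fixes a non-zero vector of an irreducible representation acts trivially on it. We fix a stabilizer chain $(G_i,W_i)$ of length $n$.

\subsection{Linear groups}

\begin{lem} \label{abelian}
If $T$ is an abelian normal subgroup of a finite group $G$, then every stabilizer chain of $G$ has length at most $1 + \log_2 [G:T]$.
\end{lem}

\begin{proof}
It suffices to show that $G_{i+1}T = G_iT$ holds for at most one $i$. If it holds, then $G_i = G_{i+1}(G_i \cap T)$. So $G_{i+1} \cap T$ is normal in $G_i$ and acts trivially on $W_i$. If it held again for some $k>i$, then $G_k$ and $G_{k+1}$ would have the same image in $GL(W_k)$. This is impossible, since only the latter fixes a non-zero vector.
\end{proof}

By Jordan's theorem there is a number $J(r)$ such that every finite subgroup of $GL_r(\C)$ has an abelian normal subgroup of index at most $J(r)$. One may take $J(2) = 60$.

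\begin{cor}
If $G$ is a quotient of a subgroup of $GL_r(\F_p)$ for a prime $p$, then $n \leq r^2 + \log_2 J(r)$. Hence $g$ is bounded in terms of $r$. For $r = 2$ we have $g \leq 85$.
\end{cor}

\begin{proof}
To bound the depth we may assume $G \subset GL_r(\F_p)$. Let $G_i^+$ be the normal subgroup of $G_i$ generated by the elements of $p$-power order. If $G_{i+1}$ does not contain $G_i^+$, then $[G_i:G_{i+1}] \geq p$. As $|G| < p^{r^2}$, either $n < r^2$ or $G_{i+1} \supset G_i^+$ for some $i < r^2$.

In the second case $G_i^+$ acts trivially on $W_i$. By the Frattini argument and the Schur-Zassenhaus theorem, $G_i/G_i^+$ is the image of a subgroup of $G_i$ of order prime to $p$. Such a subgroup lifts to $GL_r(\C)$. So Lemma \ref{abelian} gives $n - i \leq 1 + \log_2 J(r)$. For $r=2$ we get $n \leq 9$, and Theorem \ref{main} gives $g \leq 85$.
\end{proof}

\subsection{Towers of coverings}

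\begin{prop} \label{tower}
Suppose that the covering factors as
$$
C = C_r \ra C_{r-1} \ra \dots \ra C_0 = \P^1,
$$
and let $M_k$ be the monodromy group of $C_k \ra C_{k-1}$. Then
$$
|M_1| \cdots |M_r| \geq 2^{\sqrt{2g}-5}.
$$
\end{prop}

\begin{proof}
Put $O_0 = G/H$. Suppose that $W_i$ is embedded equivariantly into $\Q[O_i]$, where $O_i$ is an orbit of $G_i$. Since $G_{i+1}$ fixes a non-zero vector with coordinate sum zero, it is not transitive on $O_i$. For one of its orbits $O_{i+1}$, the projection embeds $W_{i+1}$ into $\Q[O_{i+1}]$. This gives a strictly decreasing sequence $O_0 \supset \dots \supset O_n$. Conjugating the chain, we may assume that $O_n$ contains the coset $H$.

Write $C_k = X/H_k$. Let $M_{k,i} \subset M_k$ be the permutation group induced by $G_i \cap H_{k-1}$ on $H_{k-1}/H_k$. We have
$$
|O_i| = \prod_{k=1}^r \, [G_i \cap H_{k-1} : G_i \cap H_k],
$$
and the $k$-th factor depends only on $M_{k,i}$. So in each step of the chain at least one of the groups $M_{k,i}$ is replaced by a proper subgroup. Hence $\prod |M_k| \geq 2^n$, and we apply \eqref{sqrt}.
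\end{proof}

\begin{cor}
{\em (1)} If $C \ra \P^1$ is a composition of Galois coverings, then $\log_2 d \geq \sqrt{2g}-5$.\\
{\em (2)} If $G$ is solvable, then $\log_2 d \geq \frac{4}{13}(\sqrt{2g}-5)$.
\end{cor}

\begin{proof}
In case (1) we have $d = \prod |M_k|$. In case (2) take a factorization into indecomposable coverings, so that the groups $M_k$ are primitive and solvable. By the theorem of P\'alfy \cite{pal} and Wolf \cite{wol}, a primitive solvable group of degree $m$ has order less than $m^{13/4}$.
\end{proof}

\subsection{The symmetric group}

The dimensions in a stabilizer chain decrease strictly, so $\dep(G,W) \leq \dim W - 1$. For the standard representation of $S_d$, the chain $S_d \supset S_{d-1} \supset \dots \supset S_2$ shows that equality holds. For this reason Theorem \ref{main} does not improve the known bounds for the gonality of curves on $A$, where the monodromy group is unrestricted.

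\end{document}
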